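# A short proof of directed univalence for simplicial objects in an ∞-topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallo, Riehl and Sattler proved that, for simplicial objects in any ∞-topos, $n$-simplices in the universe of left fibrations are equivalent to chains of $n$ functions. We give a short proof that assumes no straightening theorem. We join the two sides by a strict span of simplicial objects, whose legs are trivial fibrations by ordinary univalence. This also makes the equivalence fully coherent in $n$.

## 1. Introduction

Let $\mathcal E$ be an ∞-topos, presented by a type-theoretic model topos $\mathscr E$. Then $\mathscr M=\mathscr E^{\Delta^{op}}$ presents the ∞-topos $s\mathcal E$ of simplicial objects. Let $U\in\mathscr M$ be a univalent universe of small left fibrations.

A map $\Gamma\to U^{\Delta^n}$ classifies a left fibration over $\Delta^n\times\Gamma$. A map from $\Gamma$ to
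$$\mathsf{Fun}_n=\sum_{A^0,\dots,A^n:U}(A^0\to A^1)\times\dots\times(A^{n-1}\to A^n)$$
classifies a chain of maps between left fibrations over $\Gamma$. Cavallo, Riehl and Sattler construct maps
$$\mathsf{fun\text{-}arr}_n:\mathsf{Fun}_n\rightleftarrows U^{\Delta^n}:\mathsf{arr\text{-}fun}_n,$$
recalled in §5. Their main theorem, *directed univalence* [CRS, Theorem 6.2.5], says that these are inverse equivalences, natural in $[n]$ up to homotopy. They also show that the homotopies are compatible with composites of two simplicial operators. We prove the following strengthening.

**Theorem A.** *There are maps of simplicial objects in $\mathscr M$*
$$\mathsf{Fun}_\bullet\xleftarrow{\ s\ }W_\bullet\xrightarrow{\ t\ }U^{\Delta^\bullet}$$
*such that every $s_n$ and $t_n$ is a trivial fibration. There are sections $\bar s_n$ of $s_n$ and $\bar t_n$ of $t_n$ with*
$$\mathsf{fun\text{-}arr}_n=t_n\bar s_n,\qquad \mathsf{arr\text{-}fun}_n=s_n\bar t_n .$$
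*Hence these maps are the components of inverse equivalences $ts^{-1}$ and $st^{-1}$ in the ∞-category of simplicial objects of $s\mathcal E$.*

The same lemmas give their second main result, a model-categorical statement for an arbitrary indexing category (Theorem B in §6). Its hypothesis of fibration-extensivity turns out to be automatic.

### Previous work

For simplicial sets, the comparison of left fibrations with diagrams is due to Lurie [Lu]. Heuts and Moerdijk [HM] gave a direct proof over the nerve of a category. For simplicial spaces, see Kazhdan–Varshavsky [KV], who also treat the universe, Boavida de Brito [BdB] and Rasekh [Ra]. Martini [Ma] proves straightening internal to an ∞-topos, with ordinary straightening as an input. Weaver–Licata [WL] and Gratzer–Weinberger–Buchholtz [GWB] prove directed univalence in cubical settings. To my knowledge, [CRS] contains the only previous proof for the objects and maps above.

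### What is new

The simplification has two parts.

1. In [CRS], the Bousfield–Kan functor $H$ is applied to weights, and two composites of left adjoints are analysed. We apply $H$ directly to a diagram $A$ of left fibrations in $\mathscr M$. Although $HA$ need not be Reedy fibrant, it visibly satisfies the left fibration condition in each degree. So the comparison maps can be tested on fibres. There, each is an identity or evaluation at an initial object.
2. We construct no homotopies between classifying maps. Instead, $W_n$ classifies weak equivalences $HA\to E$. This is strictly simplicial in $n$. Its two projections are trivial fibrations by one and by $n+1$ applications of ordinary univalence, respectively.

As a result, the proof of Theorem A needs no theory of left anodyne maps, no projective cofibrancy of weights, and no calculation of round-trip composites. It also needs no lax naturality and no separate univalence principle for $\mathsf{Fun}_n$. No result of [CRS] is used.

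Several ingredients are known, and we reprove them. Lemmas 1 and 2 are versions of standard facts (compare [KV, §2.1]). The functors $H,S,R$ of §4 are the functors $h_!,h^*,r^*$ of [HM], read in $\mathscr M$, and Lemma 5 adapts [HM, §4]. For diagrams of spaces, Lemma 4 is observed in [BdB]. Reading univalence as an extension property goes back to [KL]; see also [Sh15, §2].

## 2. Setting

### The model category

Every ∞-topos is presented by a type-theoretic model topos $\mathscr E$ [Sh19, Definition 6.1 and Theorem 11.1]. In particular, $\mathscr E$ is a Grothendieck topos with a right proper model structure whose cofibrations are the monomorphisms. Its fibrations underlie a locally representable notion of fibred structure. This provides, for each $f:Y\to X$, a map $F_f\to X$ through which $g:Z\to X$ factors if and only if $g^*f$ is a fibration.

Give $\mathscr M$ the Reedy model structure. It is right proper, and its weak equivalences are levelwise. Its cofibrations are the monomorphisms, by the Eilenberg–Zilber lemma and exactness of sheafification. We use three general facts.

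**(F1)** *Fibrations and weak equivalences in $\mathscr E$ are closed under coproducts.* For weak equivalences this holds because all objects are cofibrant. If $f$ is a coproduct of fibrations $Y_i\to X_i$, then each inclusion $X_i\to\coprod X_i$ factors through $F_f$. Hence the identity does too, and $f$ is a fibration.

**(F2)** *A weak equivalence between fibrations over $X$ remains a weak equivalence after any base change.* This is Ken Brown's lemma. Applied in each degree, it also covers levelwise fibrations in $\mathscr M$.

**(F3)** *For a map $f$ between fibrations over $X$, in $\mathscr E$ or $\mathscr M$, there is a fibration $\mathsf{isEq}(f)\to X$ whose formation commutes with base change. If it has a section, then $f$ is a weak equivalence. If $f$ is a weak equivalence, then it is a trivial fibration.* This is the construction used to state univalence [Sh15, §4].

### Left fibrations

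We regard simplicial sets as levelwise discrete objects of $\mathscr M$. For a simplicial set $K$ and $Y\in\mathscr M$, put
$$Y[K]=\lim_{\Delta^m\to K}Y_m\in\mathscr E .$$
In formulas, "a map $K\to Y$" means a generalized element of $Y[K]$. For $p:Y\to X$ in $\mathscr M$ and a map $i:K\to L$ of simplicial sets, write
$$p[i]:Y[L]\to Y[K]\times_{X[K]}X[L].$$
The map $p$ is a (trivial) fibration if and only if $p[i]$ is one for all boundary inclusions $i$, or equivalently for all monomorphisms $i$. For composable $i$ and $i'$,
$$p[i'i]\ \text{ is }\ p[i']\ \text{ followed by a base change of }\ p[i].\tag{1}$$

The notation $\Delta^k\subset\Delta^m$ always means the initial segment. A *left fibration* is a fibration $p$ such that
$$p[\Delta^0\subset\Delta^m]:Y_m\to Y_0\times_{X_0}X_m$$
is a weak equivalence for all $m$. A *levelwise left fibration* is a levelwise fibration satisfying the same condition. Both classes are stable under base change.

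### The universe

A map is *small* if its pullback to any $\kappa$-presentable object has $\kappa$-presentable domain. As in [CRS], $\kappa$ is any regular cardinal with $\kappa\triangleright\lambda$, for a suitable $\lambda$. We choose $\lambda$ so that $\kappa$ is uncountable and the $\kappa$-presentable objects of $\mathscr E$ are closed under finite limits [Sh19, Proposition 4.5]. Since $\Delta$ is countable with finite hom-sets, an object of $\mathscr M$ is $\kappa$-presentable exactly when it is so levelwise.

Let $\widetilde U\to U$ be a small left fibration, with $U$ fibrant, of which every small left fibration is a pullback. We call $u:X\to U$ a *code* for $u^*\widetilde U\to X$. The simplicial object $\mathsf{Fun}_\bullet$ is defined by a universal property: $\mathrm{Hom}(\Gamma,\mathsf{Fun}_\bullet)$ is the nerve of the category whose objects are codes $\Gamma\to U$, and whose morphisms are maps over $\Gamma$ between the coded fibrations.

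Let $\mathsf{Eq}\to\mathsf{Fun}_1$ be $\mathsf{isEq}$ of the universal map. We require $U$ to be *univalent*. Equivalently, both projections $\mathsf{Eq}\to U$ are trivial fibrations [Sh15, §2]. Theorem A holds for every such $U$, in particular for that of [CRS]. For completeness, the appendix constructs one.

We use univalence only in the following form.

**(U)** *Let $X'\subset X$, and let $Y\to X$ be a small left fibration. Suppose given a code $u':X'\to U$ and a weak equivalence over $X'$, in either direction, between $u'^*\widetilde U$ and $Y|_{X'}$. Then the code and the weak equivalence extend to a code and a weak equivalence over $X$.*

To see this, choose a code $X\to U$ for $Y$. By (F3), the given data lift to a map $X'\to\mathsf{Eq}$. Now lift $X'\subset X$ against the appropriate projection $\mathsf{Eq}\to U$.

## 3. Two lemmas on left fibrations

Let $C$ be a small category. For $Y$ over $NC\times\Gamma$ and $c\in C$, write $Y|_c$ for the restriction of $Y$ to $\{c\}\times\Gamma$. We call it the *fibre* at $c$.

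**Lemma 1.** *Let $f:Y\to Z$ be a map between levelwise fibrations over $X$.*

*(a) If $f$ is a weak equivalence and one of $Y,Z$ is a levelwise left fibration, then so is the other.*

*(b) If both are levelwise left fibrations and $X=NC\times\Gamma$, then $f$ is a weak equivalence if and only if every $f|_c$ is.*

*Proof.* Consider the square
$$\begin{array}{ccc}Y_m&\longrightarrow&Y_0\times_{X_0}X_m\\ \downarrow&&\downarrow\\ Z_m&\longrightarrow&Z_0\times_{X_0}X_m .\end{array}$$
If $f_0$ is a weak equivalence, then so is the right vertical map, by (F2). Two-out-of-three gives (a). It also gives "if" in (b), because $f_0=\coprod_c(f|_c)_0$ is then a weak equivalence by (F1). "Only if" is (F2). ∎

**Lemma 2.** *Let $p$ be a left fibration. Let $D'\subset D$ be small categories, and suppose that some object $o$ is initial in both. Then $p[ND'\subset ND]$ is a trivial fibration.*

*Proof.* Call a monomorphism $i$ of simplicial sets *good* if $p[i]$ is a trivial fibration. By adjunction this is a left lifting property, so good maps are closed under pushouts, transfinite composites and retracts. By (1) they also cancel: if $i$ and $i'i$ are good and $i'$ is monic, then $i'$ is good.

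We claim that the cone $\Delta^0\star i$ of every monomorphism $i$ is good. Coning preserves connected colimits, so it suffices to treat $\partial\Delta^m\subset\Delta^m$. We use induction on $m$. The cone of $\emptyset\subset\partial\Delta^m$ is good by the inductive hypothesis. The cone of $\emptyset\subset\Delta^m$ is $\Delta^0\subset\Delta^{m+1}$, which is good by definition. Cancellation proves the claim.

The inclusion $\{o\}\subset ND$ is a retract of its cone: send the cone point to $o$. So it is good, and likewise $\{o\}\subset ND'$ is good. Cancel once more. ∎

## 4. Diagrams and fibrations

Fix a small category $C$ and an object $\Gamma\in\mathscr M$, and put $X=NC\times\Gamma$. We define functors
$$S:\mathscr M/X\to(\mathscr M/\Gamma)^C,\qquad H,R:(\mathscr M/\Gamma)^C\to\mathscr M/X .$$
We write a diagram $A$ as $c\mapsto A^c$, and call it *left* if every $A^c\to\Gamma$ is a left fibration. Properties of maps of diagrams are meant objectwise.

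### Sections

Let $E\to X$ be a map, and let $K$ be a simplicial set over $NC$. Define $\Pi_KE\in\mathscr M/\Gamma$ by requiring that maps $Z\to\Pi_KE$ over $\Gamma$ correspond to maps $K\times Z\to E$ over $X$. Explicitly,
$$(\Pi_KE)_m=E[K\times\Delta^m]\times_{X[K\times\Delta^m]}\Gamma_m.\tag{2}$$
Put $(SE)^c=\Pi_{N(c/C)}E$. Restriction to the vertex $\mathrm{id}_c$ gives a map $\mathrm{ev}_c:(SE)^c\to E|_c$.

**Lemma 3.** *The functor $S$ preserves fibrations and trivial fibrations. If $p:E\to X$ is a left fibration, then:*

*(a) $\Pi_LE\to\Pi_KE$ is a fibration for every inclusion $K\subset L$ over $NC$;*

*(b) every $\mathrm{ev}_c$ is a weak equivalence, and $SE$ is left.*

*Proof.* Let $Z'\to Z$ be a (trivial) cofibration. Then so is
$$(K\times Z)\cup(L\times Z')\to L\times Z,$$
since in degree $m$ it is a coproduct of identities and copies of $Z'_m\to Z_m$. By adjunction this gives (a). With $K=\emptyset$, it gives the first assertion.

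By (2), the degree $m$ part of $\mathrm{ev}_c$ is a base change of
$$p[\{\mathrm{id}_c\}\times\Delta^m\subset N(c/C)\times\Delta^m].$$
This is a trivial fibration by Lemma 2, with $o=(\mathrm{id}_c,0)$. Lemma 1(a) now shows that $SE$ is left. ∎

### The Bousfield–Kan construction

The left adjoint of $S$ is $HA=\int^cN(c/C)\times A^c$. We have $N(c/C)_m=\coprod_\sigma C(c,\sigma_0)$, where $\sigma$ ranges over functors $[m]\to C$. So the co-Yoneda lemma gives
$$(HA)_m=\coprod_{\sigma:[m]\to C}A^{\sigma_0}_m .\tag{3}$$
An operator $\alpha:[r]\to[m]$ sends $(\sigma,x)$ to the pair consisting of $\sigma\alpha$ and the image of $\alpha^*x$ under $A^{\sigma_0}\to A^{\sigma_{\alpha(0)}}$. In particular, $(HA)|_c=A^c$.

**Lemma 4.** *If $A$ is left, then $HA\to X$ is a levelwise left fibration.*

*Proof.* The maps $(HA)_m\to X_m$ and $(HA)_m\to(HA)_0\times_{X_0}X_m$ are the coproducts over $\sigma$ of the maps
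$$A^{\sigma_0}_m\to\Gamma_m\qquad\text{and}\qquad A^{\sigma_0}_m\to A^{\sigma_0}_0\times_{\Gamma_0}\Gamma_m .$$
Apply (F1). ∎

### The relative nerve

For $A:C\to\mathscr M$ and $\sigma:[m]\to C$, a *ladder* over $\sigma$ is a commutative diagram
$$\begin{array}{ccccccc}\Delta^0&\subset&\Delta^1&\subset&\cdots&\subset&\Delta^m\\ \downarrow{\scriptstyle x_0}&&\downarrow{\scriptstyle x_1}&&&&\downarrow{\scriptstyle x_m}\\ A^{\sigma_0}&\to&A^{\sigma_1}&\to&\cdots&\to&A^{\sigma_m}.\end{array}$$
Let $(RA)_m$ be the object of all ladders:
$$(RA)_m=\coprod_{\sigma:[m]\to C}A^{\sigma_0}_0\times_{A^{\sigma_1}_0}A^{\sigma_1}_1\times_{A^{\sigma_2}_1}\cdots\times_{A^{\sigma_m}_{m-1}}A^{\sigma_m}_m .\tag{4}$$
An operator $\alpha$ acts by $(\alpha^*x)_k=x_{\alpha(k)}\circ\alpha|_{[k]}$.

When the bottom row consists of identities, a ladder is determined by its last rung. Hence $(RA)|_c=A^c$. For the same reason, $R$ takes the constant diagram $\Gamma$ to $X$. So $R$ induces a functor $(\mathscr M/\Gamma)^C\to\mathscr M/X$.

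This functor is right adjoint to $Q$, where $(QE)^c=N(C/c)\times_{NC}E$. Indeed, let $E_\sigma$ be the summand of $E_m$ over $\sigma$, so that $(QE)^c_m=\coprod_\sigma C(\sigma_m,c)\times E_\sigma$. By Yoneda, a map $QE\to A$ is a compatible family of maps $E_\sigma\to A^{\sigma_m}_m$. These are the last rungs of a unique map $E\to RA$, whose other rungs come from restricting simplices to initial segments.

Thus $S$ and $R$ are the weighted limits called $\mathsf{arr\text{-}fun}^\Gamma_C$ and $\mathsf{fun\text{-}arr}^\Gamma_C$ in [CRS, §4.3].

**Lemma 5.** *If a map of diagrams $f:A\to B$ is a fibration, a trivial fibration or a left fibration, then so is $Rf$. In particular, $RA\to X$ is a left fibration when $A$ is left.*

*Proof.* Let $i:K\subset\Delta^m$ and $\sigma:[m]\to C$. Compatible families of maps $K\cap\Delta^k\to A^{\sigma_k}$, for $0\le k\le m$, correspond to maps $K\to RA$ over $\sigma|_K$. This holds by definition when $K$ is empty or a face. It follows in general because both sides turn unions into fibre products.

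Suppose that $K$ contains $\Delta^{m-1}$, where $\Delta^{-1}=\emptyset$. Then $K\cap\Delta^k=\Delta^k$ for $k<m$. So extending such a family to a ladder means extending only its last rung. Therefore $(Rf)[i]$ is the coproduct over $\sigma$ of base changes of $f^{\sigma_m}[i]$.

Taking $K=\partial\Delta^m$ and using (F1) settles fibrations and trivial fibrations. If $f$ is a left fibration, take $K=\Delta^{m-1}$ with $m\ge1$. By Lemma 2 and (F1), each $(Rf)[\Delta^{m-1}\subset\Delta^m]$ is a trivial fibration. By (1), so is each $(Rf)[\Delta^0\subset\Delta^m]$. ∎

### Comparison

Define $j:HA\to RA$ by sending $(\sigma,x)$ to the ladder with rungs
$$\Delta^k\subset\Delta^m\xrightarrow{x}A^{\sigma_0}\to A^{\sigma_k}.$$
This is a natural map over $X$, and each $j|_c$ is the identity of $A^c$. Formulas (2)–(4) show that $S$, $H$, $R$, $j$ and the adjunction $H\dashv S$ commute with base change in $\Gamma$.

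**Proposition 6.** *Let $A$ be left and let $E\to X$ be a left fibration. For a map $\varphi:HA\to E$ over $X$ with transpose $\psi:A\to SE$, the following are equivalent:*

1. *$\varphi$ is a weak equivalence;*
2. *every $\varphi|_c:A^c\to E|_c$ is a weak equivalence;*
3. *$\psi$ is a weak equivalence.*

*In particular, $j:HA\to RA$ and the counit $\varepsilon:HSE\to E$ are weak equivalences.*

*Proof.* Conditions 1 and 2 are equivalent by Lemmas 4 and 1(b). Conditions 2 and 3 are equivalent by Lemma 3(b), since $\varphi|_c=\mathrm{ev}_c\circ\psi^c$.

The criterion applies to $j$ by Lemma 5, and $j$ satisfies condition 2. It applies to $\varepsilon$ by Lemma 3(b), and $\varepsilon$ satisfies condition 3. ∎

**Lemma 7.** *For $C=[n]$, the functors $S$ and $R$ preserve smallness.*

*Proof.* Both commute with base change in $\Gamma$, and any map $Z\to\Delta^n\times\Gamma$ factors through $\Delta^n\times Z$. So we may assume that $\Gamma$ is $\kappa$-presentable. Smallness over $\Gamma$ or $X$ then just means being $\kappa$-presentable. Formulas (2) and (4) involve only finite limits and finite coproducts, which preserve this property. ∎

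## 5. Proof of Theorem A

Take $C=[n]$. For $a:\Gamma\to\mathsf{Fun}_n$, write $A$ for the chain it classifies. For $e:\Gamma\to U^{\Delta^n}$, viewed as a code $\Delta^n\times\Gamma\to U$, write $E$ for the left fibration it classifies.

By definition [CRS, §6.2], $\mathsf{fun\text{-}arr}_n$ is a map classifying $RA$ for the universal $A$. Likewise, $\mathsf{arr\text{-}fun}_n$ is a map classifying $SE$ for the universal $E$. Such maps exist by Lemmas 3, 5 and 7. We allow any choice of them.

### The span

Define $W_n$ so that a map $\Gamma\to W_n$ is a tuple $(a,e,\varphi,w)$ consisting of:

- maps $a:\Gamma\to\mathsf{Fun}_n$ and $e:\Gamma\to U^{\Delta^n}$;
- a map $\varphi:HA\to E$ over $\Delta^n\times\Gamma$;
- for each $k\in[n]$, a lift $w_k:\Gamma\to\mathsf{Eq}$ of the map $\Gamma\to\mathsf{Fun}_1$ given by $\varphi|_k$.

This functor is representable. Since $H$ commutes with base change, the triples $(a,e,\varphi)$ are represented by $\Pi_{\Delta^n}(E^{HA})$. Here $A$ and $E$ are the universal ones, and the exponential is formed over $\Delta^n\times\mathsf{Fun}_n\times U^{\Delta^n}$. The lifts $w_k$ are added by $n+1$ pullbacks of $\mathsf{Eq}\to\mathsf{Fun}_1$.

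For the simplicial structure, regard $\varphi$ as a map $HA\to\widetilde U$ over $e$. An operator $\alpha:[r]\to[n]$ acts on $a$ and $e$ as usual, and replaces $(w_k)$ by $(w_{\alpha(k)})$. It precomposes $\varphi$ with
$$H(A\circ\alpha)\to HA,\qquad(\sigma,x)\mapsto(\alpha\sigma,x).$$
This action is strictly functorial. The projections $s$ to $a$ and $t$ to $e$ are simplicial maps. For $n=0$ the span is $U\leftarrow\mathsf{Eq}\to U$.

By (F3) and Proposition 6, lifts $w$ exist exactly when $\varphi$ is a weak equivalence. In that case, any lifts given on a subobject of $\Gamma$ extend to $\Gamma$. So the universal cases of $j:HA\to RA$ and $\varepsilon:HSE\to E$ give sections $\bar s_n$ and $\bar t_n$ with
$$t_n\bar s_n=\mathsf{fun\text{-}arr}_n,\qquad s_n\bar t_n=\mathsf{arr\text{-}fun}_n .$$

It remains to lift a monomorphism $\Gamma'\subset\Gamma$ against $s_n$ and $t_n$. Put $X=\Delta^n\times\Gamma$ and $X'=\Delta^n\times\Gamma'$. We are given $(a',e',\varphi',w')$ over $\Gamma'$, together with an extension to $\Gamma$ of one of $a'$ and $e'$. It suffices to extend the other, and to extend $\varphi'$ to a weak equivalence $\varphi$. Then $w'$ extends too.

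### The map $s_n$ is a trivial fibration

Here $a$ is given. In $\mathscr M/X'$, the map $j':HA'\to RA'$ is a weak equivalence between cofibrant objects, and $E'$ is fibrant. So there is a map $g':RA'\to E'$ such that $g'j'$ is homotopic to $\varphi'$ over $X'$. By two-out-of-three, $g'$ is a weak equivalence.

The small left fibration $RA\to X$ restricts to $RA'\to X'$. By (U), we can extend $e'$ to a code $e$, and $g'$ to a weak equivalence $g:RA\to E$.

The restriction of $gj:HA\to E$ to $HA'$ is homotopic over $X$ to $\varphi':HA'\to E'\subset E$. The inclusion $HA'\subset HA$ is a cofibration, and $E$ is fibrant over $X$. By the homotopy extension property, $\varphi'$ extends to a map $\varphi$ homotopic to $gj$. Since $gj$ is a weak equivalence, so is $\varphi$.

### The map $t_n$ is a trivial fibration

Here $e$ is given. By Proposition 6, it suffices to extend $a'$ together with the transposed weak equivalence $\psi':A'\to(SE)|_{\Gamma'}$. We construct the code of $A^k$, the map $A^k\to A^{k+1}$ (for $k<n$) and the weak equivalence $\psi^k:A^k\to(SE)^k$ by descending induction on $k$. Put
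$$Y^n=(SE)^n,\qquad Y^k=(SE)^k\times_{(SE)^{k+1}}A^{k+1}\quad(k<n).$$

For $k<n$, the map $(SE)^k\to(SE)^{k+1}$ is a fibration by Lemma 3(a). Hence $Y^k\to\Gamma$ is a fibration, and $Y^k\to(SE)^k$ is a weak equivalence by right properness. So for every $k$, the map $Y^k\to\Gamma$ is a left fibration by Lemma 1(a). It is small, being a finite limit of small objects over $\Gamma$.

The data over $\Gamma'$ define a map $A'^k\to Y^k|_{\Gamma'}$. This is a weak equivalence by (F2) and two-out-of-three. By (U), it extends, together with the code of its domain, to a weak equivalence $A^k\to Y^k$. The components of this map are the required maps $\psi^k$ and $A^k\to A^{k+1}$. The naturality square commutes by the definition of $Y^k$.

This proves Theorem A. ∎

## 6. The model-categorical theorem

The *covariant model structure* on $\mathscr M/X$ is the left Bousfield localization whose fibrant objects are the left fibrations. The following is [CRS, Theorem 4.4.4]. Its extra hypothesis there, that fibrations are closed under coproducts, always holds by (F1).

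**Theorem B.** *Let $\mathscr E$ be any type-theoretic model topos, $C$ a small category and $\Gamma\in\mathscr M$.*

1. *$S$ and $R$ are right Quillen functors between the covariant structure on $\mathscr M/(NC\times\Gamma)$ and the projective covariant structure on $(\mathscr M/\Gamma)^C$.*
2. *For fibrant $A$ and $E$, there are natural weak equivalences $A\to SRA$ and $E\leftarrow HSE\to RSE$.*
3. *$R$ is pseudonatural and $S$ is lax natural in $(C,\Gamma)$. The comparison maps for $S$ are weak equivalences on fibrant objects.*

*Proof.* (1) A right adjoint is right Quillen if it preserves trivial fibrations and fibrations between fibrant objects [Hi, Proposition 8.5.4]. Left Bousfield localization changes neither the trivial fibrations nor the fibrations between local objects [Hi, Proposition 3.3.16]. So Lemmas 3 and 5 apply.

(2) The maps are the transpose of $j$, the counit $\varepsilon$, and $j$ at $SE$. Apply Proposition 6.

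(3) Both functors commute with base change in $\Gamma$. Let $F:C'\to C$ be a functor. Formula (4) identifies $(NF)^*RA$ with $R(A\circ F)$. Restricting sections along $c/C'\to Fc/C$ gives a map $(SE)^{Fc}\to(S(NF)^*E)^c$. Both constructions respect identities, composition and base change. The second map commutes with evaluation into $E|_{Fc}$. So it is a weak equivalence for fibrant $E$, by Lemma 3(b). ∎

**Remark.** In [CRS], the span in (2) has middle term $PE=\mathrm{dom}_*\mathrm{cod}^*E$, where $\mathrm{dom},\mathrm{cod}:N(C^{[1]})\times\Gamma\to NC\times\Gamma$. That form follows in the same way.

An $m$-simplex of $PE$ over $(\sigma,\gamma)$ is a lift to $E$ of the induced map $N(\sigma/C)\to NC\times\Gamma$. Here $\sigma/C$ is the comma category of pairs $(k,\sigma_k\to c)$. Thus $(Pf)[\partial\Delta^m\subset\Delta^m]$ is a coproduct of base changes of maps $f[i_\sigma]$, where $i_\sigma$ includes the preimage of $\partial\Delta^m$ into $N(\sigma/C)$. So $P$ preserves fibrations and trivial fibrations.

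Let $E$ be a left fibration. Restriction along $[m]\subset\sigma/C$ gives a map $PE\to E$. It is a weak equivalence by (F1) and Lemma 2, with $o=(0,\mathrm{id})$. Hence $PE$ is a left fibration, and $P$ is right Quillen as in (1). Restriction along the functors $(\sigma_k/C)\times[k]\to\sigma/C$ gives the rungs of a map $PE\to RSE$. This is an isomorphism on fibres, since $\sigma/C=(c/C)\times[m]$ when $\sigma$ is constant at $c$. By Lemma 1(b), it is a weak equivalence.

## Appendix. Existence of the universe

By [Sh19, 5.22 and 8.29], for suitable $\lambda$ and all $\kappa\triangleright\lambda$, there is a small univalent fibration $\widetilde V\to V$ in $\mathscr M$, with $V$ fibrant, of which every small fibration is a pullback.

Let $I_m\to V_m$ be $\mathsf{isEq}$ of the map $\widetilde V_m\to\widetilde V_0\times_{V_0}V_m$. Define $U$ so that a map $X\to U$ is a map $v:X\to V$ together with a lift of each $v_m$ to $I_m$. This is representable because each functor $X\mapsto X_m$ has a right adjoint. Let $\widetilde U$ be the pullback of $\widetilde V$.

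The map $U\to V$ lifts against levelwise trivial cofibrations, so $U$ is fibrant. By (F3), a map $v$ lifts to $U$ exactly when it codes a left fibration, and then any lift given on a subobject extends. So $\widetilde U\to U$ is a small left fibration of which every small left fibration is a pullback.

To solve a lifting problem for a projection $\mathsf{Eq}_U\to U$, first solve its image for $\mathsf{Eq}_V\to V$. The resulting code in $V$ classifies a left fibration by Lemma 1(a). Hence its given partial lift to $U$ extends. So $U$ is univalent.
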